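\documentclass[reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\Bcal{\mathcal{B}}
\def\Ocal{\mathcal{O}}

\begin{document}

\title[Uniqueness for the stationary Keller-Segel system]{Uniqueness and nondegeneracy of the multi-layer solutions of the stationary Keller-Segel system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the radial solutions of $-\Delta u+u=e^{\mu(u-1)}$ in the unit ball of $\R^N$, $N\geq2$, with Neumann boundary conditions. We prove that a solution with $u(0)<1$ crossing the value $1$ exactly $k$ times exists if and only if $\mu$ is larger than the $(k+1)$-th radial eigenvalue of $-\Delta+Id$. This solution is unique, radially nondegenerate, and has radial Morse index $k$. Hence each lower bifurcation branch is a smooth graph over a half-line, and the known multi-layer solutions lie on these branches, as conjectured. The same holds in annuli and for the Lin-Ni-Takagi equation with any exponent. Without the condition $u(0)<1$, we show that for large $\mu$ there is exactly one radial solution with $k$ crossings if $N\geq3$, and there are exactly two if $N=2$.
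\end{abstract}

\maketitle

\section{Introduction}

The Keller-Segel system \cite{KS} describes a population which drifts along the gradient of a chemical substance that it produces. When the sensitivity is linear, its steady states are given by the positive solutions of $-\Delta v+v=\lambda e^v$ with Neumann boundary conditions. For $0<\lambda<1/e$, let $\mu>1$ solve $\lambda e^\mu=\mu$. In the unit ball $B_1\subset\R^N$, $N\geq2$, the function $u=v/\mu$ then satisfies
\begin{equation}\label{eq:KS}
\begin{cases}
-\Delta u+u=e^{\mu(u-1)},\quad u>0 &\text{in } B_1,\\
\partial_\nu u=0 &\text{on }\partial B_1.
\end{cases}
\end{equation}
The constant solutions are $1$ and a number $\underline u_\mu\in(0,1)$. A logarithmic sensitivity leads instead to the Lin-Ni-Takagi equation $-\Delta u+u=u^q$.

We say that a radial solution has \emph{order $k$} if $u-1$ has exactly $k$ zeros as a function of $r=|x|$. We write $1=\lambda_1^{rad}<\lambda_2^{rad}<\ldots$ for the radial Neumann eigenvalues of $-\Delta+Id$.

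Bonheure, Casteras and Noris \cite[Theorem 1.1]{BCN} proved that an unbounded continuum of solutions of order $k$ bifurcates from $(\lambda_{k+1}^{rad},1)$. It splits into a lower branch $\Bcal_{k+1}^-$, where $u(0)<1$, and an upper branch $\Bcal_{k+1}^+$, where $u(0)>1$. For large $\mu$ they also constructed, by gluing, solutions with $u(0)<1$ and any prescribed number of layers \cite[Theorem 1.4]{BCN}. Layered solutions were obtained by perturbation methods in \cite{PV,BCN2}. That all these solutions lie on the lower branches was conjectured in \cite[Section 4.1]{BCN} for the increasing one, and in \cite{BCF,BCR} in general. For the Lin-Ni-Takagi equation, the corresponding existence results are in \cite{BGT,BGNT}, and a shooting proof for general nonlinearities is in \cite{BoCoNo}.

Much less is known about uniqueness. In dimension one it follows from the monotonicity of the period function, see Schaaf \cite{Sch1,Sch2}. For $N\geq2$, the results we know concern monotone solutions in an asymptotic regime. The monotone solution of least energy is unique and nondegenerate when $\mu$ or $q$ is large \cite{BCN,BGNT}. For the Lin-Ni-Takagi equation, Miyamoto \cite{Miy} parametrized the branches by $u(0)$, using scaling, and proved that the increasing solution is nondegenerate when $u(0)$ is small. These results exclude neither turning points nor, for \eqref{eq:KS}, components disconnected from the constant solution.

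Our main result determines all the radial solutions with $u(0)<1$. Nondegeneracy and Morse index always refer to the space of radial functions.

\begin{theorem}\label{thm:main}
Let $N\geq2$, $k\geq1$ and $\mu>1$.
\begin{itemize}
\item[(i)] Problem \eqref{eq:KS} has a radial solution of order $k$ with $u(0)<1$ if and only if $\mu>\lambda_{k+1}^{rad}$. This solution is unique. We denote it by $u_{k,\mu}$.
\item[(ii)] $u_{k,\mu}$ is nondegenerate and has Morse index $k$.
\item[(iii)] The map $\mu\mapsto u_{k,\mu}$ is smooth on $(\lambda_{k+1}^{rad},\infty)$, it tends to $1$ as $\mu\to\lambda_{k+1}^{rad}$, and its graph is $\Bcal_{k+1}^-$.
\end{itemize}
\end{theorem}

In particular, the lower branches have no turning points, and they contain every nonconstant radial solution with $u(0)<1$. This proves the conjectures above. The solutions with $j$ layers of \cite[Theorem 1.4 (i), (ii)]{BCN} are $u_{2j,\mu}$ and $u_{2j-1,\mu}$, and the unspecified thresholds in that theorem can be replaced by $\lambda_{2j+1}^{rad}$ and $\lambda_{2j}^{rad}$, which are optimal when $u(0)<1$.

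Theorem \ref{thm:main} follows from a general statement. Let $\underline u<1$ and assume that
\begin{equation}\label{eq:F}\tag{F}
\begin{gathered}
f\in C^1([\underline u,\infty)) \text{ is real analytic in }(\underline u,\infty),\qquad f(\underline u)=f(1)=0,\\
f''>0,\qquad\text{and}\qquad 5(f'')^2>3f'f''' \ \text{ wherever } f'>0.
\end{gathered}
\end{equation}
The last inequality is Schaaf's condition \cite{Sch1}. Both $f(u)=e^{\mu(u-1)}-u$, $\mu>1$, and $f(u)=u^q-u$, $q>1$, satisfy \eqref{eq:F}, since for them $f'f'''<(f'')^2$ wherever $f'>0$.

\begin{theorem}\label{thm:general}
Let $N\geq2$, $k\geq1$, $0\leq r_0<R$, and assume \eqref{eq:F}. Let $\Omega$ be the annulus $\{r_0<|x|<R\}$, or the ball $B_R$ if $r_0=0$. The problem
\[
-\Delta u=f(u),\quad u>\underline u\ \text{ in }\overline\Omega,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega,
\]
has a radial solution of order $k$ with $u(r_0)<1$ if and only if $f'(1)+1>\lambda_{k+1}^{rad}(\Omega)$. This solution is unique, it is nondegenerate, and it has Morse index $k$.
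\end{theorem}

The condition $u(0)<1$ cannot be dropped in the whole range of parameters. For $3\leq N\leq9$ the upper branches oscillate infinitely many times, see \cite{Miy} for supercritical powers and \cite{BCF} for the Keller-Segel equation in balls of generic radius. We do not classify the solutions with $u(0)>1$ for every $\mu$, but we do so for large $\mu$.

\begin{theorem}\label{thm:upper}
Let $k\geq1$. There exists $\bar\mu=\bar\mu(k,N)$ such that the following holds for $\mu>\bar\mu$.
\begin{itemize}
\item[(i)] If $N\geq3$, then $u_{k,\mu}$ is the only radial solution of \eqref{eq:KS} of order $k$.
\item[(ii)] If $N=2$, there is exactly one more radial solution of order $k$. It satisfies $u(0)>1$, it is nondegenerate, and it has Morse index $k$.
\end{itemize}
\end{theorem}

For $N\geq3$, the boundedness in $\mu$ of the upper branches is stated in the introduction of \cite{BCF}; our proof applies to all solutions, on a branch or not. For $N=2$, the branch $\Bcal_{k+1}^+$ reaches all large values of $\mu$ \cite[Theorems 1.1 and 1.3]{BCN}. By (ii), it therefore contains every solution of order $k$ with $u(0)>1$ and $\mu$ large. This was conjectured in \cite{BCR} for the solutions with a spike at the origin.

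Finally, by \cite[Theorem 1.4 (iii)]{BCN}, as $\mu\to\infty$ the maximum points of $u_{2j,\mu}$ and of $u_{2j-1,\mu}$ converge to a critical point of
\[
\Phi(s_1,\ldots,s_j)=\inf\{\|U\|_{H^1(B_1)}^2:\ U\in H^1_{rad}(B_1),\ U(s_1)=\ldots=U(s_j)=1\},
\]
with $s_j=1$ held fixed in the second case. The next result identifies these limits. The case of one layer is \cite[Section 2.1]{BGNT}.

\begin{theorem}\label{thm:limit}
The function $\Phi$ has exactly one critical point in $\{0<s_1<\ldots<s_j<1\}$. For $j\geq2$, the function $\Phi(\cdot,1)$ has exactly one critical point in $\{0<s_1<\ldots<s_{j-1}<1\}$.
\end{theorem}

As is customary in uniqueness proofs by shooting (see \cite{Tang} for nodal bound states), we count the zeros of the solution of the linearized equation. The difficulty is that the second Neumann eigenvalue of the linearized operator can be negative on an interval where $u$ decreases. We show that this loss is always smaller than the gain on the preceding interval where $u$ increases. The main tool is identity \eqref{eq:Kprime}. It involves an auxiliary function which, in the absence of damping, is the function $2f^{-2}\int_1^u f$ of Chicone's criterion for the period \cite{Chi}. The two intervals are compared by a nonlinear, quantitative version of the Sturm-Makai reflection argument \cite{Mak}.

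The paper is organized as follows. Section \ref{sec:prelim} contains preliminary facts. In Section \ref{sec:osc} we study the linearized equation along one oscillation. Theorems \ref{thm:main} and \ref{thm:general} are proved in Section \ref{sec:unique}, where we also show that the bifurcations are transcritical in dimension $2$. Sections \ref{sec:upper} and \ref{sec:limit} contain the proofs of Theorems \ref{thm:upper} and \ref{thm:limit}.

\section{Preliminary results}\label{sec:prelim}

We assume \eqref{eq:F} and consider the radial equation and its linearization,
\begin{equation}\label{eq:ode}
u''+bu'+f(u)=0,\qquad\qquad \phi''+b\phi'+V\phi=0,
\end{equation}
with the notation
\[
a=N-1\geq1,\qquad b=\frac ar,\qquad p=u',\qquad V=f'(u),\qquad \omega=\sqrt{f'(1)}>0.
\]
We write $f$, $f''$ for $f(u(r))$, $f''(u(r))$. Solutions defined up to $r=0$ have zero derivative there. Note that $f(u)$ has the sign of $u-1$ for $u>\underline u$.

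\subsection{The Cauchy problem}

\begin{lemma}\label{lem:cauchy}
Let $r_0\geq0$, $\gamma\in(\underline u,1)$, and let $u$ solve \eqref{eq:ode} with $u(r_0)=\gamma$, $u'(r_0)=0$.
\begin{itemize}
\item[(i)] $u$ is defined in $[r_0,\infty)$ and $u\geq\gamma$. Its critical points $r_0=R_0<R_1<R_2<\ldots$ are nondegenerate, and are alternately minima below $1$ and maxima above $1$.
\item[(ii)] For $k\geq1$, $R_k$ is a smooth function of $\gamma$. It tends to $\infty$ as $\gamma\to\underline u$. As $\gamma\to1$, it tends to the $k$-th critical point $R_k^*>r_0$ of the solution of $\psi''+b\psi'+\omega^2\psi=0$, $\psi(r_0)=1$, $\psi'(r_0)=0$.
\item[(iii)] $2\omega R_1>a+3$.
\end{itemize}
\end{lemma}

\begin{proof}
The energy $p^2/2+\int_1^uf$ is nonincreasing, so $u$ is bounded and $u\geq\gamma$. By convexity, $f(u)/(u-1)\geq f(\gamma)/(\gamma-1)>0$, hence $u-1$ has infinitely many zeros by Sturm's theorem. Since $(r^ap)'=-r^af$, (i) follows. Point (ii) follows from the implicit function theorem and from continuous dependence, applied to $u$ as $\gamma\to\underline u$ and to $(u-1)/(\gamma-1)$ as $\gamma\to1$.

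Let $\rho<R_1$ be the first zero of $u-1$. In $(r_0,\rho)$ we have $f(u)/(u-1)\leq\omega^2$, so that $\int_{r_0}^\rho r^ap^2\leq\omega^2\int_{r_0}^\rho r^a(u-1)^2$. Extending $u-1$ by a constant in $B_{r_0}$, we see that the first Dirichlet eigenvalue of $B_\rho$ is at most $\omega^2$. Thus $\omega\rho\geq j_\nu$, where $j_\nu$ is the first positive zero of the Bessel function $J_\nu$ and $\nu=(a-1)/2$. It remains to note that $j_\nu>\nu+2$. Indeed $j_0>2.4$, $j_{1/2}=\pi$ and $j_1>3.8$, while for $\nu\geq3/2$ we use the inequality $j_\nu>\nu+1.85\,\nu^{1/3}$ of \cite{QW}.
\end{proof}

\subsection{The linearized equation}
To a solution $\phi$ of the linearized equation we associate
\begin{equation}\label{eq:EDW}
E=p\phi'+f\phi,\qquad D=p\phi'-p'\phi=E+bp\phi,\qquad W=r^a(f\phi'-Vp\phi).
\end{equation}
Since $p''+bp'+Vp=ap/r^2$, direct differentiation gives
\begin{gather}
E'=-2bp\phi',\qquad W'=-r^af''p^2\phi,\label{eq:EW}\\
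(r^aD)'=-ar^{a-2}p\phi,\qquad (r^{a+1}D)'=r^aE.\label{eq:D}
\end{gather}
At a positive critical point of $u$ we have $D=E=f\phi$.

\begin{lemma}\label{lem:sturm}
The function $\phi$ vanishes in the open interval between any two consecutive critical points of $u$.
\end{lemma}

\begin{proof}
Otherwise we may assume $p\phi>0$ in that interval. Then $r^aD=-r^ap'\phi$ is nonpositive at the left endpoint and nonnegative at the right one, whereas it is strictly decreasing by \eqref{eq:D}.
\end{proof}

\section{Analysis of one oscillation}\label{sec:osc}

In this section $u$ is as in Lemma \ref{lem:cauchy}, and $0\leq r_-<c<r_+$ are three consecutive critical points, $c$ being a maximum. By Lemma \ref{lem:cauchy} (iii), applied with $r_0=r_-$,
\begin{equation}\label{eq:c}
2\omega c>a+3.
\end{equation}

\begin{proposition}\label{prop:key}
Let $\phi$ solve the linearized equation, with $\phi\neq0$ and $\phi\phi'\geq0$ at $r_-$. Then $\phi$ has exactly one zero in $(r_-,c)$, exactly one zero in $(c,r_+)$, and $\phi\phi'>0$ at $c$ and at $r_+$.
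\end{proposition}

We first remove the region where $V<0$. Let $u_*\in(\underline u,1)$ be the minimum point of $f$ and let $\tilde f(u)=f(\max\{u,u_*\})$, $u\in\R$. Let $\tilde u$ solve the radial equation with $\tilde f$ in place of $f$, with $\tilde u(c)=u(c)$ and $\tilde u'(c)=0$. Then $\tilde u=u$ in
\[
[s_-,s_+]:=\{r\in[r_-,r_+]:\ u(r)\geq u_*\}.
\]
If $s_->r_-$, then $|f(u)|<|f(u_*)|$ in $(r_-,s_-)$. Integrating $(r^ap)'=-r^af$ backwards from $s_-$, we find that $\tilde u'$ vanishes in $(r_-,s_-)$. The same happens on the right. Hence $c$ lies between two consecutive minima $\tilde r_-\in[r_-,s_-]$ and $\tilde r_+\in[s_+,r_+]$ of $\tilde u$.

\emph{Until the end of Lemma \ref{lem:compare} we work with $\tilde f$, $\tilde u$, $\tilde r_\pm$ and we omit the tildes.} Thus $f$ is convex and $C^1$, and $V\geq0$. Identities involving $f''$ hold away from the points, at most two, where $u=u_*$.

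\subsection{Reflection about the maximum point}
The function $Y=r^{a/2}|p|$ satisfies, in $(r_-,c)$ and in $(c,r_+)$,
\[
Y''+QY=0,\qquad Q=V-\frac{a(a+2)}{4r^2}.
\]

\begin{lemma}\label{lem:reflection}
We have $r_+-c\leq c-r_-$. For $0<t<r_+-c$ and $\tau=t/c$,
\begin{gather}
Y(c-t)>Y(c+t),\qquad u(c-t)<u(c+t),\label{eq:refl1}\\
(1-\tau)^a\,p(c-t)\geq\Big(\frac{1-\tau}{1+\tau}\Big)^{2/3}|p(c+t)|.\label{eq:refl2}
\end{gather}
\end{lemma}

\begin{proof}
Write $Y_\pm(t)=Y(c\pm t)$, and similarly for $u$ and $Q$. Let $0<t<\min\{c-r_-,r_+-c\}$. We have $Y_\pm(0)=0$, $Y_-'(0)=Y_+'(0)>0$ and
\[
(Y_-'Y_+-Y_-Y_+')'=(Q_+-Q_-)Y_-Y_+.
\]
Since $u_+-u_-=O(t^3)$, we have $Q_+>Q_-$ for small $t>0$. As long as this holds, $Y_-/Y_+$ increases from the value $1$. Then $p(c-t)>|p(c+t)|$, hence $u_-<u_+$, and the convexity of $f$ gives
\begin{equation}\label{eq:q}
c^2(Q_+-Q_-)\geq q(\tau):=\frac{a(a+2)\tau}{(1-\tau^2)^2}>0.
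\end{equation}
So all these properties persist. As $Y(r_-)=0$, they also imply $r_+-c\leq c-r_-$.

Next we observe that $Y_+'/Y_+\leq1/t$. While $u_+\geq1$ we have $Q_+>0$ by \eqref{eq:c}, so $Y_+$ is concave. Afterwards, $Y_+'/Y_+=f/|p|-b/2<0$. Therefore $\chi=\frac{d}{d\tau}\log(Y_-/Y_+)$, which is positive, satisfies
\[
\frac{d\chi}{d\tau}=c^2(Q_+-Q_-)-\chi^2-2c\chi\frac{Y_+'}{Y_+}\geq q-\chi^2-\frac{2\chi}\tau.
\]
Let $\xi=a\tau\leq a$ and $\chi_0=(\xi-\frac43)/(1-\tau^2)$. A computation gives
\[
(1-\tau^2)^2\Big(q-\chi_0^2-\frac{2\chi_0}\tau-\frac{d\chi_0}{d\tau}\Big)
=a\Big(\xi+\frac8{3\xi}-3\Big)+2\xi+a\tau^2-\Big(\xi-\frac43\Big)^2.
\]
The first bracket on the right is positive. Replacing the factor $a$ in front of it by $\xi$, we see that the right-hand side is at least $\frac53\xi+\frac89>0$. Since $\chi_0<0<\chi$ for small $\tau$, we conclude that $\chi>\chi_0$. By integration,
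\[
\frac{Y_-}{Y_+}\geq(1-\tau^2)^{-a/2}\Big(\frac{1-\tau}{1+\tau}\Big)^{2/3},
\]
which is \eqref{eq:refl2}.
\end{proof}

\subsection{An integral identity}
Let $\beta=a(a-1)/c^2$, so that $0\leq\beta<4\omega^2$ by \eqref{eq:c}. Consider the following equation in the variable $u$:
\begin{equation}\label{eq:Gamma}
f\,\Gamma''+\big(3f'-\tfrac23\beta\big)\Gamma'+2f''\,\Gamma=0,\qquad\Gamma(1)=1.
\end{equation}
The point $u=1$ is regular singular, with exponents $0$ and $\frac{2\beta}{3\omega^2}-2<1$. Hence there is a solution which is analytic near $1$. It extends to a function $\Gamma\in C^1(\R)$, analytic in $\R\setminus\{u_*\}$. We set $m=-\Gamma'/2$.

\begin{lemma}\label{lem:Gamma}
There exists $\bar u\in(1,\infty]$ such that $\Gamma>0$, $m>0$ and $\Gamma''\geq0$ in $(-\infty,\bar u)$, and $\Gamma(\bar u)=0$ if $\bar u<\infty$.
\end{lemma}

\begin{proof}
Since $3\omega^2>\frac23\beta$, we have $\Gamma'(1)<0$. Let $I$ be the largest subinterval of $(u_*,\infty)$ containing $1$ in which $\Gamma>0>\Gamma'$. At a point of $I$ where $f\Gamma''=0$, equation \eqref{eq:Gamma} gives $2f''\Gamma=-(3f'-\frac23\beta)\Gamma'$, so that $0<3f'-\frac23\beta\leq3f'$. Differentiating \eqref{eq:Gamma} and using \eqref{eq:F}, we obtain at such a point
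\[
f\Gamma'''+\big(4f'-\tfrac23\beta\big)\Gamma''=-\frac{\Gamma'}{f''}\Big[5(f'')^2-\big(3f'-\tfrac23\beta\big)f'''\Big]>0.
\]
Thus $\Gamma''(1)>0$, and $(u-1)\Gamma'''>0$ at every zero of $\Gamma''$ in $I$. There can be no first such zero on either side of $1$, so $\Gamma''>0$ in $I$.

It follows that $I=(u_*,\bar u)$ and $\Gamma'(u_*)<0$. If $\bar u<\infty$ and $\Gamma(\bar u)>0$, then $\Gamma'(\bar u)=0$, and \eqref{eq:Gamma} yields $\Gamma''(\bar u)<0$, which is impossible. Finally, for $u<u_*$ the equation reads $f(u_*)\Gamma''=\frac23\beta\Gamma'$, so $\Gamma'$ stays negative and $\Gamma''\geq0$.
\end{proof}

From now on $\Gamma$, $\Gamma''$ and $m$ are evaluated at $u(r)$. We define
\[
K=\Gamma W-m\,r^ap^2\big(\phi'+\tfrac23b\phi\big),\qquad \vartheta(r)=\frac{a-1}{2a}\Big(1-\frac{r^2}{c^2}\Big).
\]

\begin{lemma}\label{lem:identity}
For every solution $\phi$ of the linearized equation,
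\begin{equation}\label{eq:Kprime}
K'=\frac16\,\Gamma''r^ap^2(E+2D)+\frac{4a}3\,m\,p\,r^{a-1}\big[(1-\vartheta)D+\vartheta E\big].
\end{equation}
\end{lemma}

\begin{proof}
We have $(r^ap^2\phi')'=-2pW-r^ap^2(3V\phi+2b\phi')$. Together with \eqref{eq:EW} and \eqref{eq:Gamma}, this gives
\begin{align*}
(\Gamma W-mr^ap^2\phi')'&=r^ap^2\big[\tfrac12\Gamma''p\phi'+(3mV-\Gamma f'')\phi+2bm\phi'\big]\\
&=r^ap^2\big[\tfrac12\Gamma''E+\tfrac23\beta m\phi+2bm\phi'\big].
\end{align*}
Moreover $(p^2\phi)'=3p^2\phi'-2pD$, hence
\[
(r^{a-1}mp^2\phi)'=r^{a-1}\Big[\frac{a-1}r\,mp^2\phi-\tfrac12\Gamma''p^3\phi+3mp^2\phi'-2mpD\Big].
\]
We subtract $2a/3$ times the second identity from the first, and use the relations $bp\phi=D-E$ and $\beta-a(a-1)/r^2=-2b^2\vartheta$.
\end{proof}

Note that $K$ vanishes at any point where $p=\phi'=0$, and that, if $\phi(c)\neq0$,
\begin{equation}\label{eq:Kc}
\frac{K(c)}{D(c)}=c^a\,\Gamma(u(c))\,\frac{\phi'(c)}{\phi(c)}.
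\end{equation}
We denote by $\phi_\pm$ the solutions of the linearized equation with
\[
\phi_\pm(r_\pm)=-1,\qquad\phi_\pm'(r_\pm)=0.
\]

\subsection{The increasing part}

\begin{lemma}\label{lem:left}
We have $u(c)<\bar u$. The function $\phi=\phi_-$ has exactly one zero in $(r_-,c)$, it satisfies $\phi(c)>0$ and $\phi'(c)>0$, and
\begin{equation}\label{eq:left}
\frac{K(c)}{D(c)}\geq\frac{4a}3\int_{r_-}^c m\,p\,r^{a-1}(1+a\vartheta)\,dr.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:sturm}, $\phi$ has a first zero $z\in(r_-,c)$. In $(r_-,z)$ we have $\phi'\geq0$, because $V\geq0$. Moreover $r^aD$ increases from a nonnegative value by \eqref{eq:D}, so $E\geq D>0$ there. Since $\phi$ is not constant in $(r_-,z)$, $f''$ does not vanish identically there, and \eqref{eq:EW} gives $z^af\phi'(z)=W(z)>0$. Thus $u(z)>1$. After $z$, as long as $\phi'\geq0$, it is clear from \eqref{eq:EDW} that $E,D>0$.

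Suppose that there is a first point $r_1\in(r_-,c]$ at which either $u=\bar u$, or $\phi>0$ and $\phi'=0$. Since $0\leq\vartheta<1$, Lemmas \ref{lem:Gamma} and \ref{lem:identity} give $K'>0$ in $(r_-,r_1)$, so that $K(r_1)>0$. In the second alternative, $K(r_1)=-r^a\phi(\Gamma Vp+\frac23bmp^2)\leq0$. In the first one, $K(r_1)=-mr^ap^2(\phi'+\frac23b\phi)$. This is nonpositive if $\phi(r_1)\geq0$. It is also nonpositive if $\phi(r_1)<0$, because $D>0$ and $f>0$ then give $\phi'>b|\phi|$. Hence $r_1$ does not exist, which proves the qualitative statements.

Since $\phi'\geq0$, the function $E$ is positive and nonincreasing in $[r_-,c]$. Fix $r\in(r_-,c)$ and put $\varrho=r/c$ and $e=E(r)/(a+1)$. We integrate $(r^{a+1}D)'=r^aE$ over $(r_-,r)$ and over $(r,c)$. As $r^{a+1}D=r^{a+1}E$ at $r_-$, we find
\begin{equation}\label{eq:two}
D(r)\geq e,\qquad D(c)\leq\varrho^{a+1}D(r)+(1-\varrho^{a+1})e.
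\end{equation}
From $\vartheta\leq(1-\varrho^2)/2$, $1-\vartheta\geq\varrho^2$ and Bernoulli's inequality,
\[
\frac{1+a\vartheta}{1-\vartheta}=1+\frac{(a+1)\vartheta}{1-\vartheta}\leq1+\frac{a+1}2(\varrho^{-2}-1)\leq\varrho^{-a-1}.
\]
So $\sigma=(1-\vartheta)/(1+a\vartheta)$ is at least $\varrho^{a+1}$, and \eqref{eq:two} yields
\[
(1-\vartheta)D+\vartheta E=(1+a\vartheta)\big[\sigma D+(1-\sigma)e\big]\geq(1+a\vartheta)D(c).
\]
It remains to integrate \eqref{eq:Kprime}, whose first term is nonnegative.
\end{proof}

\subsection{The decreasing part}

\begin{lemma}\label{lem:right}
The function $\phi=\phi_+$ has exactly one zero in $(c,r_+)$, it satisfies $\phi(c)>0$, and
\begin{equation}\label{eq:right}
\frac{K(c)}{D(c)}\leq\frac{4a}3\int_c^{r_+}m\,|p|\,\frac{c^a}r\,(1-\vartheta)\Big(1+\frac{a(r-c)}{3r}\Big)dr.
\end{equation}
\end{lemma}

\begin{proof}
Let $z$ be the last zero of $\phi$ in $(c,r_+)$. In $(z,r_+)$ we have $\phi'\leq0$. Hence, by \eqref{eq:EW} and \eqref{eq:D}, $E\geq E(r_+)>0$, $D\geq E$, and $r^aD$ is decreasing there. As in the previous proof, \eqref{eq:EW} gives $z^af\phi'(z)=W(z)<0$, so $u>1$ in $[c,z]$. In this interval we thus have $V>\omega^2$, and $b<2\omega$ by \eqref{eq:c}.

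Let $(r_1,z)\subset(c,z)$ be the largest interval in which $\phi>0$, and set there $x=-\phi'/\phi$ and $y=f/|p|>0$. Then $x'=V-bx+x^2$ and $y'=-V+by-y^2$. Therefore
\begin{gather*}
(x+y)'=(x-y)(x+y-b),\qquad (xy)'=(x-y)(xy-V),\\
(x-y)'\geq2V-b^2/2>0.
\end{gather*}
As $r\to z$, both $x+y$ and $xy$ tend to $+\infty$. We claim that
\begin{equation}\label{eq:cone}
x+y>2\omega\quad\text{in }(r_1,z).
\end{equation}
If not, let $r_2$ be the last point where $x+y=2\omega$. Then $(x+y)'\geq0$ at $r_2$, so $x\geq y$ at $r_2$ and $x>y$ in $(r_2,z)$. Now $xy\leq\omega^2<V$ at $r_2$, and $xy$ decreases as long as $xy<V$. Hence $xy\leq\omega^2$ in $(r_2,z)$, a contradiction.

By \eqref{eq:cone}, $E=|p|\phi(x+y)$ and $D=|p|\phi(x+y-b)$ are positive in $(r_1,z)$, and
\[
\frac{(r^aD)'}{r^aD}=\frac a{r^2(x+y-b)}\leq\frac{(2\omega-b)'}{2\omega-b}.
\]
Thus $r^aD/(2\omega-b)$ is positive and nonincreasing in $[r_1,r_+]$. If $\phi(r_1)=0$, we would have $D(r_1)=p\phi'(r_1)\leq0$. Therefore $r_1=c$ and $\phi(c)>0$. Using \eqref{eq:c} we also get, in $[c,r_+]$,
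\[
\frac{r^aD(r)}{c^aD(c)}\leq\frac{2\omega-b(r)}{2\omega-b(c)}=1+\frac{a(r-c)}{(2\omega c-a)r}\leq1+\frac{a(r-c)}{3r}.
\]
Finally, in $(c,r_+)$ we have $\vartheta\leq0$, $E,D>0$ and $u<\bar u$. So \eqref{eq:Kprime} gives $-K'\leq\frac{4a}3m|p|r^{a-1}(1-\vartheta)D$, and \eqref{eq:right} follows from $K(r_+)=0$.
\end{proof}

\subsection{Comparison of the two parts}

\begin{lemma}\label{lem:compare}
We have $\phi_-'(c)/\phi_-(c)>\phi_+'(c)/\phi_+(c)$.
\end{lemma}

\begin{proof}
By \eqref{eq:Kc}, and since $\Gamma(u(c))>0$, it is enough to show that for $0<t<r_+-c$ the integrand of \eqref{eq:left} at $c-t$ exceeds the integrand of \eqref{eq:right} at $c+t$. The function $m$ is positive and nonincreasing in $u$, so $m(u(c-t))\geq m(u(c+t))$ by \eqref{eq:refl1}. In view of \eqref{eq:refl2}, it remains to check that for $0<\tau<1$
\[
\Big(\frac{1+\tau}{1-\tau}\Big)^{1/3}\Big(1+\frac{a-1}2\tau(2-\tau)\Big)>\Big(1+\frac{a-1}{2a}\tau(2+\tau)\Big)\Big(1+\frac{a\tau}{3(1+\tau)}\Big).
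\]
The first factor is at least $1+\frac23\tau$. With this replacement, the difference of the two sides, divided by $\tau$, equals
\[
\frac23-\frac1{3(1+\tau)}+(a-1)\Big(\frac23+\frac\tau6-\frac{\tau^2}3-\frac{\tau^2}{6(1+\tau)}\Big)-\Big(1-\frac1a\Big)\Big(1+\frac\tau2\Big).
\]
This is a concave function of $\tau\in[0,1]$. Its values at the endpoints are $\frac{2a}3+\frac1a-\frac43$ and $\frac{5a}{12}+\frac3{2a}-\frac{17}{12}$. Both are positive, by the inequality between the arithmetic and geometric means.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
We return to the original functions $f$ and $u$. The Pr\"ufer angle of $\phi$, defined by $\cot\theta=r^a\phi'/\phi$ and $\theta(r_-)\in(0,\pi/2]$, solves
\begin{equation}\label{eq:prufer}
\theta'=r^{-a}\cos^2\theta+r^aV\sin^2\theta.
\end{equation}
It crosses the multiples of $\pi$ upwards, at the zeros of $\phi$. Lemma \ref{lem:sturm} gives $\theta(c)>\pi$ and $\theta(r_+)>2\pi$. So it suffices to prove that $\theta(c)<3\pi/2$ and $\theta(r_+)<5\pi/2$.

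Let $\theta_\pm$ be the angles of $\phi_\pm$, normalized by $\theta_-(\tilde r_-)=\pi/2$ and $\theta_+(\tilde r_+)=5\pi/2$. They solve \eqref{eq:prufer} in $[s_-,s_+]$. Since $\phi_\pm$ is constant between $s_\pm$ and $\tilde r_\pm$, we have $\theta_-(s_-)=\pi/2$ and $\theta_+(s_+)=5\pi/2$. By Lemmas \ref{lem:left}, \ref{lem:right} and \ref{lem:compare},
\[
\pi<\theta_-(c)<\min\{3\pi/2,\theta_+(c)\}.
\]
In $(r_-,s_-)$ and in $(s_+,r_+)$ we have $V<0$, so the odd multiples of $\pi/2$ are supersolutions of \eqref{eq:prufer} there. Thus $\theta(s_-)\leq\pi/2$, and by comparison $\theta(c)\leq\theta_-(c)<3\pi/2$. (If $s_-=0$, simply $\theta=\theta_-$.) Then $\theta(s_+)<\theta_+(s_+)=5\pi/2$, and finally $\theta(r_+)<5\pi/2$.
\end{proof}

\section{Uniqueness along the lower branches}\label{sec:unique}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By Lemma \ref{lem:cauchy}, the solutions of order $k$ with $u(r_0)<1$ correspond to the values $\gamma\in(\underline u,1)$ such that $R_k(\gamma)=R$. The function $\phi=\partial u/\partial\gamma$ solves the linearized equation with $\phi(r_0)=1$ and $\phi'(r_0)=0$. We apply Proposition \ref{prop:key} successively in $[R_0,R_2]$, $[R_2,R_4]$, and so on. We find that
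\begin{equation}\label{eq:phase}
\phi\text{ has exactly $k$ zeros in }(r_0,R_k),\qquad(-1)^k\phi(R_k)>0,\qquad(-1)^k\phi'(R_k)>0.
\end{equation}
Differentiating the relation $u'(R_k(\gamma);\gamma)=0$, and using $(-1)^ku''(R_k)>0$, we obtain
\[
R_k'(\gamma)=-\frac{\phi'(R_k)}{u''(R_k)}<0.
\]
Hence $R_k$ is a decreasing bijection from $(\underline u,1)$ onto $(R_k^*,\infty)$. By Sturm-Liouville theory, $R>R_k^*$ is equivalent to $\omega^2>\lambda_{k+1}^{rad}(\Omega)-1$.

Finally, \eqref{eq:phase} says that the Pr\"ufer angle of $\phi$ at $R=R_k$ lies in $(k\pi,k\pi+\pi/2)$. For the $i$-th radial Neumann eigenfunction of $-\Delta-V$ this angle is $(i-\frac12)\pi$, and the angle increases with the spectral parameter. So the $k$-th eigenvalue is negative and the $(k+1)$-th is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Evaluating the equation at a minimum point shows that every nonconstant radial solution satisfies $u>\underline u_\mu$. Thus (i) and (ii) follow from Theorem \ref{thm:general}, with $f'(1)=\mu-1$. The order is stable under $C^1$ perturbations, so uniqueness, nondegeneracy and the implicit function theorem show that $\mu\mapsto u_{k,\mu}$ is smooth.

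Fix $\gamma<1$ close to $1$. For $\mu=\lambda_{k+1}^{rad}$ we have $R_k(\gamma)>R_k^*=1$, and by continuity $R_k(\gamma)>1$ for nearby $\mu$. Hence $\gamma<u_{k,\mu}(0)<1$ for these $\mu>\lambda_{k+1}^{rad}$, and $u_{k,\mu}\to1$ as $\mu\to\lambda_{k+1}^{rad}$. The graph is connected, issues from $(\lambda_{k+1}^{rad},1)$, and contains all the solutions of order $k$ with $u(0)<1$. It therefore coincides with $\Bcal_{k+1}^-$.
\end{proof}

\begin{remark}
Let $\psi$ be a radial Neumann eigenfunction in $B_1$, with $-\Delta\psi=\sigma\psi$, $\sigma>0$ and $\psi(0)>0$. The inequality $\int_{B_1}\psi^3>0$ was proved in \cite{BGT} for $N\geq3$, and supported there by numerical evidence for $N=2$. It holds for all $N\geq2$. Indeed, the function $u=1-\psi$ solves \eqref{eq:ode} with $f(u)=\sigma(u-1)$. Integrating $(r^a\psi^2\psi')'$ and $(r^a(\psi')^3)'$ gives
\[
\sigma^2\int_0^1r^a\psi^3\,dr=\frac{4a}3\int_0^1r^{-1-a/2}\,Y^3\operatorname{sign}(u')\,dr.
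\]
The proof of \eqref{eq:refl1} only uses the convexity of $f$. So each interval where $u$ decreases is outweighed by the preceding one, and the last integral is positive. Consequently \cite[Theorem 1.2]{BCN}, which states that the bifurcations are transcritical, also holds for $N=2$.
\end{remark}

\section{Solutions having a maximum at the origin}\label{sec:upper}

In this section we set $\eps=1/\mu$, $t=\sqrt\mu\,r$ and $w=\mu(u-1)$. Then
\begin{equation}\label{eq:w}
w''+\frac atw'=h-e^w,\qquad h:=1+\eps w,\qquad w(0)=\gamma>0,\quad w'(0)=0.
\end{equation}
Let $\Ocal_\mu$ be the set of those $\gamma>0$ for which $w$ has a first positive critical point $T_1$. At $T_1$ we have $w''>0$, that is $\underline u_\mu<u<1$. Hence $\Ocal_\mu$ is open and Lemma \ref{lem:cauchy} applies from $T_1$ on. It provides the critical points $T_1<T_2<\ldots$, and it shows that
\[
d:=-\min w=-w(T_1)\in(0,\mu).
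\]
By continuous dependence, $T_1\to\infty$ when $\gamma$ approaches a positive boundary point of $\Ocal_\mu$. The solutions of \eqref{eq:KS} of order $k$ with $u(0)>1$ correspond to $T_k(\gamma)=\sqrt\mu$.

The energy $(w')^2/2+e^w-1-w-\eps w^2/2$ is nonincreasing, and it is at least $d/2-1$ at $T_1$. Therefore
\begin{equation}\label{eq:d}
d\leq2+w'(t)^2+2e^{w(t)}\qquad\text{if }t<T_1\text{ and }w(t)\geq0.
\end{equation}

\begin{lemma}\label{lem:depth}
There exists $\kappa=\kappa(k,N)>0$ such that, if $\mu$ is large and $T_k(\gamma)=\sqrt\mu$, then $d\geq\kappa\mu$. In particular, $\gamma\to\infty$ as $\mu\to\infty$.
\end{lemma}

\begin{proof}
Since $u\geq1-d/\mu$, convexity gives
\[
\frac{f(u)}{u-1}\geq\mu\,\frac{1-e^{-d}}d-1\geq\frac\mu{1+d}-1.
\]
As $u-1$ has only $k$ zeros in $(0,1)$, Sturm's theorem bounds $\mu/(1+d)$ in terms of $k$ and $N$. The last statement follows from \eqref{eq:d} with $t=0$.
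\end{proof}

Let $\delta=e^{-\gamma/2}$. As $\gamma\to\infty$, uniformly in $\eps\in(0,1)$, the function $\xi\mapsto w(\delta\xi)-\gamma$ converges in $C^1_{loc}([0,\infty))$ to the radial solution $w_\infty$ of $\Delta w_\infty+e^{w_\infty}=0$ with $w_\infty(0)=0$. We also introduce
\[
y=w+2\log t,\qquad\zeta=ty'=2+tw',\qquad H=\frac{\zeta^2}2+e^y-2(N-2)y.
\]
By \eqref{eq:w},
\begin{equation}\label{eq:H}
H'=th\zeta-\frac{N-2}t\,\zeta^2.
\end{equation}

\subsection{The case $N\geq3$}

\begin{proof}[Proof of Theorem \ref{thm:upper} (i)]
By Lemma \ref{lem:depth}, it is enough to bound $d$ independently of $\mu$ when $\gamma$ is large. Let $\bar t$ be the minimum of $1$ and the first zero of $w$. In $[\delta,\bar t\,]$ we have $\zeta\leq2$ and $0<h\leq1+w\leq2e^{w/2}$. Thus \eqref{eq:H} gives $H'\leq4e^{y/2}\leq4(H+C)$. Since $H(\delta)$ is bounded, so is $H(\bar t\,)$. As $N\geq3$, this bounds $|y(\bar t\,)|$ and $|\zeta(\bar t\,)|$. Either $\bar t=1$ or $y(\bar t\,)=2\log\bar t$, so $\bar t$ is bounded away from zero. Hence $w(\bar t\,)$ and $w'(\bar t\,)$ are bounded, and \eqref{eq:d} concludes the proof.
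\end{proof}

\subsection{The case $N=2$}

\begin{lemma}\label{lem:N2}
Let $N=2$ and $\kappa>0$. There exist $\gamma_0$ and $C$, independent of $\mu$, such that for $\gamma\in\Ocal_\mu$ with $\gamma\geq\gamma_0$ the following holds.
\begin{itemize}
\item[(i)] $\gamma/2\leq d\leq\frac32\gamma+5\log T_1+C$.
\item[(ii)] If $\gamma\geq\kappa\mu/2$, then $\phi=\partial w/\partial\gamma$ has exactly one zero in $(0,T_1)$, and $\phi(T_1)<0$, $\phi'(T_1)<0$.
\end{itemize}
\end{lemma}

\begin{proof}
Here $w_\infty=-2\log(1+\xi^2/8)$. As $\gamma\to\infty$, both $\zeta(\delta\xi)/2$ and $\phi(\delta\xi)$ converge in $C^1([0,10])$ to $(8-\xi^2)/(8+\xi^2)$. Let $t_0=10\delta$ and $t_1=1/\gamma$. For large $\gamma$ we get
\[
\zeta(t_0)<-1.7,\qquad e^{y(t_0)}<1,\qquad H(t_0)<3.
\]

(i) We have $\zeta'=t(h-e^w)\leq t(1+\gamma)$. Hence
\begin{equation}\label{eq:tail}
\zeta\leq-\tfrac32\quad\text{and}\quad t^2e^w\leq(t_0/t)^{3/2}\qquad\text{in }[t_0,t_1].
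\end{equation}
In particular $T_1>t_1$ and $w(t_1)\leq-\gamma/2$. So $\gamma\leq2d<2\mu$, and $0<h\leq3$. By \eqref{eq:H}, $H$ decreases in $[t_0,t_1]$, so $\zeta\geq-3$ there. In $[t_1,T_1]$ we have $h>e^w$, so $\zeta$ increases. Therefore $tw'\geq-5$ in $[t_0,T_1]$. Integrating, and using $w(t_0)=\gamma+O(1)$, we obtain the upper bound.

(ii) Let $L=\partial_t^2+t^{-1}\partial_t+e^w-\eps$. Then $L\phi=0$ and $L\zeta=2(h-\eps)$. So $\eta=\phi/\zeta$ satisfies, in $[t_0,t_1]$,
\[
t\zeta^2\eta'=-2\int_0^ts\,(h-\eps)\,\phi\,ds,\qquad|\eta'|\leq2Mt,\qquad M:=\max_{[0,t_1]}|\phi|.
\]
Since $\eta(t_0)\to1/2$ and $|\zeta|\leq3$, we get $M\leq2+3(1+Mt_1^2)$. Thus $M\leq6$, and $\eta\to1/2$ uniformly in $[t_0,t_1]$. Consequently $\phi\leq-1/2$ in $[t_0,t_1]$, and $\phi$ has exactly one zero in $(0,t_1]$.

From $t\phi'=t\eta'\zeta+\eta\,t^2(h-e^w)$ and \eqref{eq:tail}, we have $|t\phi'|\leq C\delta^{3/4}$ at $t=\sqrt\delta$. We integrate $(t\phi')'=t(\eps-e^w)\phi$ over $(\sqrt\delta,t_1)$ and use \eqref{eq:tail} again. This gives
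\[
t_1\phi'(t_1)\leq C\delta^{3/4}-\frac\eps4(t_1^2-\delta).
\]
The right-hand side is negative for large $\gamma$, because $\eps\geq\kappa/(2\gamma)$. Finally, in $[t_1,T_1]$ we have $e^w\leq e^{-\gamma/2}<\eps$, so $\phi$ and $\phi'$ remain negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper} (ii)]
The set $\Ocal_\mu$ contains all small $\gamma$, and it is bounded by Lemma \ref{lem:N2} (i). Let $(0,\gamma_*)$ be its first component. If $\mu>\lambda_{k+1}^{rad}$, linearization at $w=0$ shows that $T_k<\sqrt\mu$ for small $\gamma$, whereas $T_k\to\infty$ as $\gamma\to\gamma_*$. This proves the existence.

Let $\mu$ be large. By Lemmas \ref{lem:depth} and \ref{lem:N2} (i), every solution of $T_k(\gamma)=\sqrt\mu$ satisfies $\gamma\geq\kappa\mu/2$. For every $\gamma\in\Ocal_\mu$ with $\gamma\geq\kappa\mu/2$, Lemma \ref{lem:N2} (ii) allows us to apply Proposition \ref{prop:key} from $T_1$ on. We find that \eqref{eq:phase} holds in $(0,T_k)$. This gives the nondegeneracy and the Morse index. Since now $(-1)^kw''(T_k)<0$, it also gives $T_k'(\gamma)>0$.

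Suppose that $\gamma_1<\gamma_2$ are two solutions. As $\gamma$ decreases from $\gamma_2$ to $\gamma_1$, $T_k$ decreases, so no boundary point of $\Ocal_\mu$ is met. Hence $T_k(\gamma_1)<T_k(\gamma_2)$, a contradiction.
\end{proof}

\section{The limit problem}\label{sec:limit}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
The minimizer $U$ defining $\Phi(s_1,\ldots,s_j)$ solves $U''+bU'=U$ away from the points $s_i$, with $U'(0)=0$, and with $U'(1)=0$ if $s_j<1$. By the maximum principle, $U'(s_i^-)>0>U'(s_i^+)$ for $s_i<1$. Differentiating the energy with respect to the endpoints of each interval gives
\[
\frac{\partial\Phi}{\partial s_i}=|\partial B_1|\,s_i^a\big(U'(s_i^+)^2-U'(s_i^-)^2\big).
\]
So criticality is the reflection law $U'(s_i^+)=-U'(s_i^-)$ of \cite{BGNT}.

For $\gamma\in(0,1)$, let $U$ solve $U''+bU'=U$ with $U(0)=\gamma$ and $U'(0)=0$, the sign of $U'$ being reversed whenever $U$ reaches $1$. The quantity $(U')^2-U^2$ is nonincreasing, so $\gamma\leq U\leq1$ and $(U')^2\leq1-\gamma^2$. Since $(r^aU')'\geq\gamma r^a$, each interval of monotonicity has length at most $N\sqrt{1-\gamma^2}/\gamma$. Let $R_1<R_2<\ldots$ be the successive reflection points and minimum points. They are smooth in $\gamma$, and they tend to $0$ as $\gamma\to1$ and to $\infty$ as $\gamma\to0$. The critical points in the statement correspond to $R_{2j}(\gamma)=1$ and to $R_{2j-1}(\gamma)=1$, respectively. It is therefore enough to show that $R_i'(\gamma)<0$ for every $i$.

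Away from the reflection points, let $\phi=\partial U/\partial\gamma$ and $D=U'\phi'-U''\phi$. Then $(r^a\phi')'=r^a\phi$ and $(r^aD)'=-ar^{a-2}U'\phi$. At a reflection point $R_i$ we have, from either side,
\[
R_i'=-\frac\phi{U'},\qquad D=\frac12\frac d{d\gamma}\big[U'(R_i^\pm)^2\big].
\]
Hence $\phi$ changes sign and $D$ is continuous across $R_i$.

Assume that $\phi>0$ and $\phi'\geq0$ at a minimum point, as is the case at $r=0$. Then $D<0<\phi$ up to the next reflection point $R_i$, so $R_i'<0$. After $R_i$, both $U'$ and $\phi$ are negative, and $D$ remains negative as long as they are. At $R_{i+1}$ we have $D=-U''\phi$ with $U''>0$, so $\phi$ must vanish in $(R_i,R_{i+1})$. After this zero, $\phi$ and $\phi'$ are positive. Thus $R_{i+1}'=-\phi'/U''<0$, and the assumption holds again at $R_{i+1}$. The proof is complete by induction.
\end{proof}

\end{document}
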